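\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\def\cc{{\mathcal C}}
\def\bc{{\mathbb C}}
\def\bq{{\mathbb Q}}
\def\a{\alpha}
\def\b{\beta}
\def\G{\Gamma}
\def\d{\delta}
\def\D{\Delta}
\def\eps{\varepsilon}
\def\l{\lambda}
\def\La{\Lambda}
\def\f{\varphi}
\def\itm#1{\item[$(#1)$]}
\def\cnorm#1{\|#1\|_{\rm conv}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cdim}{cd}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}

\title{\huge Quasi-isometry invariance of Novikov-Shubin numbers beyond amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
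The Novikov-Shubin number $\a_p$ of a hyperbolic group is shown to be a quasi-isometry invariant whenever $\partial_p$ is the only source of spectrum at or near zero for one of the two Laplacians in which it occurs. This covers all degrees for several classes, among them the hyperbolic one-relator and free-by-cyclic groups, and answers a question of Gromov for those groups. For every non-amenable finitely presented group with vanishing first L$^2$-Betti number, $\min(\a_2,2)$ is shown to be a quasi-isometry invariant. As an application, infinitely many hyperbolic groups are distinguished up to quasi-isometry by $\a_2$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction.}\label{sec:intro}

In this paper, we prove that Novikov-Shubin numbers are invariant under quasi-isometries for large classes of non-amenable groups. For hyperbolic groups we obtain the exact value of the number in every degree which is regular in the sense explained below, and for many of these groups this accounts for all degrees.

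When the Laplacians of a closed manifold are lifted to an infinite covering, their spectrum may accumulate at zero. Atiyah's trace \cite{Atiyah} measures the kernels, giving the L$^2$-Betti numbers $b_k$. It also measures the spectrum just above zero, giving the Novikov-Shubin numbers $\a_p$ \cite{NS,GS}. The latter are governed by low frequencies, so one expects them to depend only on the large scale geometry of the covering, and not on the deck group. Gromov raised the question of their invariance under quasi-isometries in \cite[8.A6]{Gromov}. The same expectation led Guido and Isola \cite{GI,GI4} to define them for amenable open manifolds with no group acting, by regularizing a trace of Roe, and to prove their invariance in that setting.

For groups, the vanishing of $b_k$ and the presence of a spectral gap are known to be invariant \cite{Gromov,Pansu}. So is $\a_1$, which Varopoulos' work expresses in terms of growth and amenability (see \cite[Theorem 2.55]{Lueck}). Sauer \cite{Sauer} proved the invariance of all the $\a_p$ for amenable groups of finite type. Both \cite{GI4} and \cite{Sauer} use amenability to obtain a trace which the quasi-isometry respects. In the non-amenable case there need be no such trace, and the L$^2$-Betti numbers themselves are not invariant, even up to a common factor. We know of no earlier invariance theorem for the finite values of $\a_p$, $p\geq2$, which applies to non-amenable groups without relying on a classification of their quasi-isometries.

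The number $\a_p$ is attached to the boundary operator $\partial_p$, which occurs in the Laplacians $\D_{p-1}$ and $\D_p$. We call the degree $p$ \emph{regular} if one of these two Laplacians is injective and the other boundary operator occurring in it has closed range. Our main result, Theorem \ref{t:main}, is that \emph{$\a_p$ is a quasi-isometry invariant of hyperbolic groups in every regular degree}. As a consequence, all Novikov-Shubin numbers are invariant for hyperbolic groups of rational cohomological dimension at most three with $b_1=b_3=0$, for hyperbolic one-relator groups, and for fundamental groups of closed negatively curved $4$-manifolds with $b_1=0$.

Part of this holds without hyperbolicity. By Theorem \ref{t:general}, $\min(\a_2,2)$ is invariant for all non-amenable finitely presented groups with $b_1=0$, and a similar statement holds in the top degree. The positivity of $\a_p$ is invariant in every regular degree. Positivity was conjectured by Lott and L\"uck \cite{LL}, and it fails for general complexes \cite{Grabowski,KV}. For groups with rapid decay whose L$^2$-Betti numbers are concentrated in one degree, Theorem \ref{t:positive} shows that positivity in all degrees passes to every quasi-isometric group.

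We do not settle Gromov's question in full. The exact value of $\a_p$ in irregular degrees, and the values above $2$ for groups which are neither amenable nor hyperbolic, remain open.

The proof has two independent parts. The first replaces the spectral density function by the trace of a resolvent. This trace is the cost of approximately filling finitely many cycles, and a filling can be carried from one group to the other with no averaging. The use of operator monotonicity in place of an invariant coupling appears, for logarithms of graph Laplacians, in Lyons' work on tree entropy \cite{Lyons}. The new difficulty in higher degree is that the cycles have infinite support and depend on the group, so their tails must be controlled.

The resolvent only detects $\min(\a_p,2)$. The second part shows that nothing is lost in this way for hyperbolic groups. We prove in Theorem \ref{t:param} that a matrix over the group ring of such a group is surjective on $\ell^2$ as soon as it has a right inverse with square summable coefficients. For Markov operators, facts of this kind follow from Ancona's inequalities, which rest on positivity \cite{Gouezel}. Our matrices have no positivity. We use instead a parametrix which is not equivariant, and estimate it by the method of Haagerup's inequality \cite{Haagerup,Buchholz}.

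\section{Complexes over a finitely generated group}\label{sec:complexes}

\subsection{Preliminaries}

In this subsection we fix the notation. For unexplained facts on L$^2$-invariants see \cite[Chapters 1 and 2]{Lueck}.

Groups are finitely generated, with word length $|\cdot|$ and metric $d(x,y)=|x^{-1}y|$. By a \emph{module} over $\G$ we mean a space $\ell^2(\G,\bc^n)$, on which $\G$ acts by left translations. Its standard basis is $\d_{x,i}$, with $x\in\G$ and $1\leq i\leq n$, and we set $\d_i:=\d_{e,i}$. The trace of a bounded equivariant operator is $\tr A:=\sum_i\langle A\d_i,\d_i\rangle$. A \emph{matrix} over $\bc\G$ is an equivariant operator between modules such that each $A\d_i$ has finite support.

\begin{Dfn}
The spectral density function of a bounded equivariant operator $a$ is $F_a(\l):=\tr\chi_{(0,\l^2]}(aa^*)$. If $a$ has closed range, that is, if $F_a$ vanishes near $0$, we write $\a(a)=\infty^+$. Otherwise
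$$
\a(a):=\liminf_{\l\to0}\frac{\log F_a(\l)}{\log\l}\in[0,\infty].
$$
We also set $\hat\a(a):=\min(\a(a),2)$, where $\infty^+$ is larger than $\infty$.
\end{Dfn}

One has $F_a=F_{a^*}$. The number $\a(a)$ does not change when $a$ is composed with equivariant isomorphisms.

Let $\G$ be of type $F_\infty$, and choose a classifying space with one vertex and finitely many cells in each dimension. The $\ell^2$-chains of its universal covering form modules $C_k$, and the boundary operators $\partial_k:C_k\to C_{k-1}$ are matrices, with $\partial_0=0$. We set
$$
\D_k:=\partial_k^*\partial_k+\partial_{k+1}\partial_{k+1}^*,\qquad
b_k(\G):=\tr\chi_{\{0\}}(\D_k),\qquad \a_p(\G):=\a(\partial_p).
$$
These numbers do not depend on the classifying space. A finite presentation suffices to define $b_1$ and $\a_2$. If $\G$ is the fundamental group of a closed aspherical manifold, they agree with the numbers defined by differential forms. The exponent $\underline\a_k$ attached in \cite{GI} to the Laplacian on $k$-forms corresponds to $\min(\a_k,\a_{k+1})$.

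Let $L(f)$ denote left convolution by $f$ on $\ell^2(\G)$. Recall that $\G$ has \emph{rapid decay} if there are $C,s>0$ such that
\begin{equation}\label{e:RD}
\|L(f)\|\leq C(1+r)^s\|f\|_2
\end{equation}
whenever $f$ is supported in the ball of radius $r$ about $e$. Hyperbolic groups have rapid decay \cite{Jolissaint,Harpe}. They are also of type $F_\infty$ and have finite rational cohomological dimension $\cdim_\bq$. Hyperbolicity and the finiteness properties $F_n$ pass to quasi-isometric groups.

\subsection{Local operators and quasi-isometries}

Here we describe what a quasi-isometry does to a chain complex. The material is standard \cite{Gromov,Pansu}, and we give it in the form needed later.

An operator $T$ from a module over $\G$ to a module over $\La$ is called \emph{local} if its coefficients $\langle T\d_{x,i},\d_{y,j}\rangle$ are bounded, and vanish when $d(y,f(x))>R$, for some quasi-isometry $f:\G\to\La$ and some $R$. No equivariance is required. The adjoint of a local operator is local. A local operator is bounded on $\ell^1$ and on $\ell^2$. It maps vectors supported in the ball of radius $r$ about the identity to vectors supported in the ball of radius $C(1+r)$.

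\begin{Dfn}\label{d:short}
A \emph{short complex} $\cc$ over $\G$ is a pair of matrices
$$
U\xrightarrow{\ a\ }V\xrightarrow{\ b\ }W,\qquad ba=0.
$$
It is \emph{weakly exact} if $\ker b=\overline{\im a}$. Two short complexes $\cc$ over $\G$ and $\cc'$ over $\La$ are \emph{quasi-isometric} if there are chain maps $T:\cc\to\cc'$ and $S:\cc'\to\cc$ with local components, and local operators $h,l,h',l'$, such that
\begin{equation}\label{e:homotopy}
1-ST=ah+lb\quad\text{on }V,\qquad 1-TS=a'h'+l'b'\quad\text{on }V'.
\end{equation}
\end{Dfn}

The adjoint short complex $\cc^*$ is $W\xrightarrow{b^*}V\xrightarrow{a^*}U$. Passing to adjoints preserves weak exactness and quasi-isometry. We write $\cc_k(\G)$ for $C_{k+1}\to C_k\to C_{k-1}$. It is weakly exact if and only if $b_k(\G)=0$.

\begin{Lemma}\label{l:qi}
If $\G$ and $\La$ are quasi-isometric groups of type $F_{k+1}$, then $\cc_k(\G)$ and $\cc_k(\La)$ are quasi-isometric.
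\end{Lemma}
\begin{proof}
Let $f:\G\to\La$ be a quasi-isometry, and set $T_0\d_x:=\d_{f(x)}$. Suppose that $T_{j-1}$ has been defined, with $j\leq k+1$. The chains $T_{j-1}\partial_j\d_{x,i}$ are cycles, reduced if $j=1$. They have uniformly bounded coefficients, and are supported in balls of a fixed radius $R$ about $f(x)$.

The cycles supported in the ball of radius $R$ about $e$ form a finite dimensional space. Hence there is a linear map assigning to each of them a finitely supported filling. Translating this map by $f(x)$ defines $T_j\d_{x,i}$, and $T_j$ is local. The chain map $S$ is obtained in the same way from a quasi-inverse of $f$.

Homotopies $h_j$, for $j\leq k$, are constructed by the same induction, filling the cycles $(1-S_jT_j-h_{j-1}\partial_j)\d_{x,i}$. The same applies to $1-TS$.
\end{proof}

\begin{Lemma}\label{l:gap}
Let $\cc$ and $\cc'$ be quasi-isometric.
\itm{i} If $\cc$ is weakly exact, so is $\cc'$.
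\itm{ii} If $a$ has closed range, so does $a'$. If $b$ has closed range, so does $b'$.
\end{Lemma}
\begin{proof}
For $z\in\ker b'$ we have $Sz\in\ker b$ and $z=TSz+a'h'z$. This gives $(i)$. If $z\in\overline{\im a'}$ and $\im a$ is closed, then $Sz\in\im a$, and the same identity shows that $z\in\im a'$. The assertion on $b$ follows by passing to adjoints.
\end{proof}

\section{A functional defined by the resolvent}\label{sec:resolvent}

This section is devoted to comparing the numbers $\hat\a(a)$ and $\hat\a(a')$ of two quasi-isometric short complexes. Throughout, $\cc$ and $\cc'$ are weakly exact, $a$ and $a'$ do not have closed range, and $0<\l\leq1$. Primed symbols refer to $\cc'$. The letter $C$ denotes constants which depend only on the complexes, the groups and the operators in Definition \ref{d:short}.

Let $P$ be the orthogonal projection onto $\ker b$. By weak exactness, $P=\chi_{(0,\infty)}(aa^*)$. Set $R_\l:=\l(aa^*+\l^2)^{-1/2}$. For $z\in V$,
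\begin{equation}\label{e:K}
K(z,\l)^2:=\inf_{u\in U}\big(\|z-au\|^2+\l^2\|u\|^2\big)=\|R_\l z\|^2 ,
\end{equation}
the infimum being attained at $u=a^*(aa^*+\l^2)^{-1}z$. Thus $K(z,\l)$ is small when $z$ is close to the boundary of a chain of norm much less than $1/\l$.

\begin{Dfn}
We set
\begin{equation}\label{e:Phi}
\Phi(\l):=\sum_iK(P\d_i,\l)^2=\tr(R_\l^2P)=\int_{(0,\infty)}\frac{\l^2}{t^2+\l^2}\,dF_a(t).
\end{equation}
\end{Dfn}

\begin{Lemma}\label{l:order}
There is $c>0$ such that $\Phi(\l)\geq c\l^2$. Moreover $\Phi(\l)\to0$ as $\l\to0$, and
$$
\liminf_{\l\to0}\frac{\log\Phi(\l)}{\log\l}=\hat\a(a).
$$
\end{Lemma}
\begin{proof}
The measure $dF_a$ is finite, non-zero and carried by $(0,\|a\|]$, which gives the first two assertions. As $\Phi(\l)\geq F_a(\l)/2$, the lower limit is at most $\hat\a(a)$. It is non-negative because $\Phi$ is bounded. Finally let $0<\b<\hat\a(a)$. Then $F_a(t)\leq C_\b t^\b$ for all $t$, and integration by parts gives
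$$
\Phi(\l)\leq C_\b\int_0^\infty\frac{2\l^2t^{1+\b}}{(t^2+\l^2)^2}\,dt=C'_\b\,\l^\b .\qedhere
$$
\end{proof}

For a finitely supported $v=(v_1,\dots,v_n)\in V$ we set $\cnorm{v}:=(\sum_i\|L(v_i)\|^2)^{1/2}$. This is a norm, and $\cnorm v\leq\|v\|_1$.

\begin{Lemma}\label{l:basic}
For any $z\in\ker b'$ and any finitely supported $v\in V'$,
$$
K'(z,\l)\leq C\Big(\cnorm{Sv}\,\Phi(\l)^{1/2}+\|z-v\|+\l\|z\|\Big).
$$
\end{Lemma}
\begin{proof}
By (\ref{e:homotopy}), for every $u\in U$ we have
$$
z-a'(Tu+h'z)=T(Sz-au).
$$
Hence $K'(z,\l)\leq C\big(K(Sz,\l)+\l\|z\|\big)$. Since $Sz\in\ker b$ and $\|R_\l P\|\leq1$,
$$
K(Sz,\l)=\|R_\l PSz\|\leq\|R_\l PSv\|+\|S\|\,\|z-v\|.
$$
Write $w:=Sv=\sum_iL(w_i)\d_i$. The operator $R_\l P$ commutes with left convolutions, so
$$
\|R_\l Pw\|\leq\sum_i\|L(w_i)\|\,\|R_\l P\d_i\|\leq\cnorm w\,\Phi(\l)^{1/2}.\qedhere
$$
\end{proof}

It remains to approximate the cycles $P'\d_i$ by finitely supported vectors whose images under $S$ have controlled convolution norm. How well this can be done depends on $b'$.

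\begin{Thm}\label{t:compare}
Let $\cc$ over $\G$ and $\cc'$ over $\La$ be as above. Then $\hat\a(a')\geq\hat\a(a)$ in each of the following cases:
\itm{i} $b'=b'mb'$ for some matrix $m$ over $\bc\La$;
\itm{ii} $b'$ has closed range and is the operator $\partial_1$ of a Cayley graph of $\La$;
\itm{iii} $b'$ has closed range and $\G$ has rapid decay.

\noindent Moreover $\hat\a(a')\geq\theta\,\hat\a(a)$, for some $\theta>0$, in each of the following cases:
\itm{iv} $b'$ has closed range;
\itm{v} $\a(b')>0$ and $\G$ has rapid decay.
\end{Thm}
\begin{proof}
By Lemma \ref{l:order} it suffices to bound $\Phi'$ in terms of $\Phi$ for small $\l$. We may assume $\Phi(\l)\leq1/2$, and we use $\l\leq C\Phi(\l)^{1/2}$ without further mention.

$(i)$ The matrix $E:=1-mb'$ has range in $\ker b'$, and $EP'=P'$. Hence $P'=EP'E^*\leq EE^*$. By the trace property,
$$
\Phi'(\l)\leq\tr(R'_\l EE^*R'_\l)=\sum_iK'(E\d_i,\l)^2 .
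$$
Lemma \ref{l:basic} with $z=v=E\d_i$ gives $\Phi'\leq C\Phi$.

For the other cases, fix $M>\|b'\|^2$ and set
$$
v_{n,i}:=\big(1-b'^*b'/M\big)^n\d_i .
$$
This vector has norm at most $1$ and is supported in the ball of radius $Cn$. By the spectral theorem,
\begin{equation}\label{e:tail}
\eps_n^2:=\sum_i\|P'\d_i-v_{n,i}\|^2=\int_{(0,\infty)}(1-t^2/M)^{2n}\,dF_{b'}(t).
\end{equation}
Applying Lemma \ref{l:basic} to $z=P'\d_i$ and $v=v_{n,i}$, we get, for every $n$,
\begin{equation}\label{e:master}
\Phi'(\l)^{1/2}\leq C\Big(\big(1+\max_i\cnorm{Sv_{n,i}}\big)\,\Phi(\l)^{1/2}+\eps_n\Big).
\end{equation}
If $b'$ has closed range, then $\eps_n\leq Cq^n$ for some $q\in(0,1)$.

$(ii)$ We have
$$
v_{n+1,i}-v_{n,i}=-M^{-1}b'^*\big(1-b'b'^*/M\big)^nb'\d_i .
$$
Here $b'b'^*$ is the graph Laplacian, so $1-b'b'^*/M$ is a symmetric stochastic matrix, and is a contraction on $\ell^1$. Therefore
$$
\cnorm{Sv_{n,i}}\leq C\|v_{n,i}\|_1\leq C(1+n).
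$$
Take the least $n$ with $q^n\leq\Phi^{1/2}$. Then (\ref{e:master}) gives $\Phi'\leq C\Phi\,|\log\Phi|^2$, which is enough.

$(iii)$ The vector $S(v_{n+1,i}-v_{n,i})$ has norm at most $Cq^n$, and is supported in the ball of radius $C(1+n)$. By (\ref{e:RD}),
$$
\sup_n\cnorm{Sv_{n,i}}\leq C+C\sum_{n\geq0}(1+n)^sq^n<\infty .
$$
Letting $n\to\infty$ in (\ref{e:master}) gives $\Phi'\leq C\Phi$.

$(iv)$ There is $D>1$ with $\|v_{n,i}\|_1\leq D^n$. Take the least $n$ with $(q/D)^n\leq\Phi^{1/2}$. Then (\ref{e:master}) gives $\Phi'\leq C\Phi^\theta$, with $\theta=\log q/\log(q/D)$.

$(v)$ There is $\b>0$ with $F_{b'}(t)\leq Ct^\b$ for all $t$. For $n\geq1$, (\ref{e:tail}) gives $\eps_n\leq Cn^{-\b/4}$, and (\ref{e:RD}) gives $\cnorm{Sv_{n,i}}\leq Cn^s$. Take the least $n$ with $n^{-s-\b/4}\leq\Phi^{1/2}$. Then $\Phi'\leq C\Phi^\theta$, with $\theta=\b/(4s+\b)$.
\end{proof}

\section{A construction of parametrices on hyperbolic groups}\label{sec:parametrix}

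The purpose of this section is to show that, over a hyperbolic group, a weakly exact short complex in which $b$ has closed range cannot have $2<\a(a)\leq\infty$. We deduce this from a statement on arbitrary matrices.

Let $\G$ be hyperbolic. For $y,z\in\G$ let $(y|z):=\frac12(|y|+|z|-d(y,z))$ be the Gromov product, and set
$$
j(z,y):=|z|-(y|z),\qquad k(z,y):=|y|-(y|z).
$$
These are non-negative half-integers. They are $1$-Lipschitz functions of $y$, and they satisfy
$$
j+k=d(y,z),\qquad j-k=|z|-|y|.
$$
In a tree, the geodesic from $z$ to $y$ makes $j$ steps towards $e$, followed by $k$ steps away from it.

The next lemma is a variant of the estimate behind Haagerup's inequality, cf.\ \cite{Haagerup,Buchholz,Harpe}.

\begin{Lemma}\label{l:block}
Let $G\in\ell^2(\G)$ be non-negative. Let $A_{j,k}$ be the operator whose kernel at $(y,z)$ is $G(z^{-1}y)$ if $j(z,y)=j$ and $k(z,y)=k$, and is zero otherwise. Then
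$$
\|A_{j,k}\|\leq C\Big(\sum_{|w|=j+k}G(w)^2\Big)^{1/2},
$$
where $C$ depends only on $\G$ and its generators.
\end{Lemma}
\begin{proof}
Choose a geodesic $[e,w]$ for each $w\in\G$, and set $[z,y]:=z[e,z^{-1}y]$. By hyperbolicity there is a constant $D$ with the following property. For each pair $(y,z)$ with the given values of $j$ and $k$, we can choose $u(y,z)\in\G$ within distance $D$ of three points:
\begin{enumerate}
\item the point of $[e,z]$ at distance $j$ from $z$;
\item the point of $[e,y]$ at distance $k$ from $y$;
\item the point of $[z,y]$ at distance $j$ from $z$.
\end{enumerate}
Let $B$ be the cardinality of a ball of radius $D+1$. Write $A_{j,k}=\sum_uA^u$, where $A^u$ retains the pairs with $u(y,z)=u$. Let $Z_u$ and $Y_u$ be the sets of those $z$ and $y$ which occur in such pairs.

By 1, each $z$ lies in at most $B$ of the sets $Z_u$. By 2, each $y$ lies in at most $B$ of the sets $Y_u$. Hence
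$$
|\langle A_{j,k}\xi,\eta\rangle|\leq\sum_u\|A^u\|\,\|\chi_{Z_u}\xi\|\,\|\chi_{Y_u}\eta\|\leq B\sup_u\|A^u\|\,\|\xi\|\,\|\eta\| .
$$
Now fix $u$ and $w=z^{-1}y$. By 3, $z^{-1}u$ lies within distance $D$ of a point determined by $w$ and $j$. So at most $B$ pairs occurring in $A^u$ have this value of $w$. The squared Hilbert-Schmidt norm of $A^u$ is therefore at most $B\sum_{|w|=j+k}G(w)^2$.
\end{proof}

We shall cut off a function centred at $z$ to the region where $j(z,\cdot)$ is bounded. It is essential that the gradient of the cut-off decays exponentially along the boundary of that region.

\begin{Lemma}\label{l:cutoff}
Fix $r\geq1$. There are $\kappa,L_1,C>0$ such that, for every $L\geq1$ and every $z\in\G$, there is a function $\f_z:\G\to[0,1]$ with the following properties, where $j=j(z,y)$ and $k=k(z,y)$:
\itm{i} $\f_z(z)=1$, and $\f_z(y)=0$ if $j>L+L_1$;
\itm{ii} if $d(y,y')\leq r$, then $|\f_z(y)-\f_z(y')|\leq Ce^{-\kappa k}$, and this difference vanishes unless $|j-L|\leq L_1$.
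\end{Lemma}
\begin{proof}
Set $\sigma(y,z):=e^{-\kappa(y|z)}$ for $y\neq z$, and $\sigma(y,y):=0$. If $\kappa$ is small, hyperbolicity gives
$$
\sigma(y,z)\leq2\max(\sigma(y,w),\sigma(w,z)).
$$
By Frink's lemma \cite{Frink,Schroeder}, there is then a metric $\rho$ on $\G$ with $\sigma/4\leq\rho\leq\sigma$.

Let $\psi$ be equal to $1$ on $[0,1]$, to $0$ on $[2,\infty)$, and affine on $[1,2]$. Define
$$
\f_z(y):=\psi\big(e^{\kappa(|z|-L)}\rho(y,z)\big).
$$
For $y\neq z$, the argument of $\psi$ lies between $\frac14e^{\kappa(j-L)}$ and $e^{\kappa(j-L)}$. So $\f_z(y)=1$ if $j\leq L$, and $\f_z(y)=0$ if $j\geq L+\kappa^{-1}\log8$.

Set $L_1:=r+\kappa^{-1}\log8$. Then $(i)$ holds. Since $j$ is $1$-Lipschitz in $y$, so does the vanishing statement in $(ii)$. Finally, if $d(y,y')\leq r$, then $(y|y')\geq|y|-r$, whence
$$
|\f_z(y)-\f_z(y')|\leq e^{\kappa(|z|-L)}\rho(y,y')\leq e^{\kappa(|z|-|y|-L+r)}=e^{\kappa(j-L+r)}e^{-\kappa k}.
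$$
When $|j-L|\leq L_1$, this is at most $e^{\kappa(L_1+r)}e^{-\kappa k}$.
\end{proof}

\begin{Thm}\label{t:param}
Let $\G$ be hyperbolic, and let $X:\ell^2(\G,\bc^m)\to\ell^2(\G,\bc^n)$ be a matrix over $\bc\G$. If $\d_1,\dots,\d_n$ belong to the range of $X$, then $X$ is surjective.
\end{Thm}
\begin{proof}
Choose $g_i\in\ell^2(\G,\bc^m)$ with $Xg_i=\d_i$. Choose $r\geq1$ so that the kernel $X(y,y')$ vanishes when $d(y,y')>r$. Set
$$
G(w):=\sum_i\sum_{|t|\leq r}|g_i(wt)|,\qquad \eta(N):=\Big(\sum_{|w|\geq N}G(w)^2\Big)^{1/2}.
$$
Then $G\in\ell^2(\G)$, so $\eta(N)\to0$ as $N\to\infty$.

Given $L,N\geq1$, let $\f_z$ be as in Lemma \ref{l:cutoff}. Let $\tilde\f_z$ be the product of $\f_z$ with the characteristic function of the ball of radius $N$ about $z$. Define an operator $Q$ by
$$
(Q\d_{z,i})(y):=\tilde\f_z(y)\,g_i(z^{-1}y).
$$
It is local, hence bounded. Since $X$ is equivariant and $\tilde\f_z(z)=1$,
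\begin{equation}\label{e:error}
\big((XQ-1)\d_{z,i}\big)(y)=\sum_{d(y,y')\leq r}X(y,y')\big(\tilde\f_z(y')-\tilde\f_z(y)\big)g_i(z^{-1}y').
\end{equation}

By Lemma \ref{l:cutoff}, the difference $|\tilde\f_z(y')-\tilde\f_z(y)|$ is bounded by the sum of two terms. The first comes from $\f_z$. It is $Ce^{-\kappa k}$, and occurs only if $|j-L|\leq L_1$. The second comes from the ball. It is $1$, and occurs only if $j\leq L+L_1$ and $|j+k-N|\leq r$. So the coefficients of $XQ-1$ are dominated in absolute value by those of
$$
C\sum_{|j-L|\leq L_1}\ \sum_ke^{-\kappa k}A_{j,k}\ +\ C\sum_{j\leq L+L_1}\ \sum_{|j+k-N|\leq r}A_{j,k},
$$
where $A_{j,k}$ is formed from $G$. Lemma \ref{l:block} now gives
$$
\|XQ-1\|\leq C\,\eta(L-L_1)+CL\,\eta(N-r),
$$
with $C$ independent of $L$ and $N$. Choose $L$ so that the first term is less than $1/2$, and then $N$ so that the second is less than $1/2$. Then $XQ$ is invertible, and $X$ is surjective.
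\end{proof}

From this theorem we get the announced dichotomy.

\begin{Cor}\label{c:dichotomy}
Let $\cc$ be a weakly exact short complex over a hyperbolic group, and suppose that $b$ has closed range. Then either $\a(a)\leq2$ or $\a(a)=\infty^+$.
\end{Cor}
\begin{proof}
Suppose $\a(a)>2$. Then $\int_{(0,\infty)}t^{-2}\,dF_a(t)<\infty$. Hence each $P\d_i$ lies in the range of $(aa^*)^{1/2}$, which is the range of $a$. As $b$ has closed range, $(1-P)\d_i\in\im b^*$.

Theorem \ref{t:param} therefore applies to $X:=(a,b^*):U\oplus W\to V$, and gives $V=\im a+\im b^*$. Since $\im a\subset\ker b$ and $\im b^*\perp\ker b$, we get $\im a=\ker b$, which is closed.
\end{proof}

\section{Quasi-isometries and the Novikov-Shubin numbers}\label{sec:main}

Now we apply the results of the previous sections to groups. Unless otherwise stated, groups are of type $F_\infty$. By Lemmas \ref{l:qi} and \ref{l:gap}, the conditions $b_k=0$ and $\a_p=\infty^+$ are invariant under quasi-isometries. We write $\hat\a_p:=\min(\a_p,2)$.

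\begin{Dfn}\label{d:regular}
A degree $p\geq1$ is \emph{regular} for $\G$ if at least one of the following holds:
\itm{a} $b_{p-1}(\G)=0$ and $\a_{p-1}(\G)=\infty^+$;
\itm{b} $b_p(\G)=0$ and $\a_{p+1}(\G)=\infty^+$.
\end{Dfn}

Each of the two conditions is invariant under quasi-isometries. To a regular degree we associate the short complex $\cc_{p-1}(\G)$ in case $(a)$, and $\cc_p(\G)^*$ in case $(b)$. In both cases this complex is weakly exact, $b$ has closed range, and $\a(a)=\a_p(\G)$.

We also need the following observation. If $\cdim_\bq\G\leq n$, the complex of finitely supported chains splits over $\bc\G$ above degree $n$. So $\D_k$ is invertible for $k>n$, and there is a matrix $m$ such that
\begin{equation}\label{e:split}
\partial_{n+1}=\partial_{n+1}m\,\partial_{n+1}.
\end{equation}

\begin{Thm}\label{t:general}
Let $\G$ and $\La$ be quasi-isometric groups.
\itm{i} If $\G$ is non-amenable and $b_1(\G)=0$, then $\hat\a_2(\G)=\hat\a_2(\La)$. Here the groups need only be finitely presented.
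\itm{ii} If both groups have $\cdim_\bq\leq n$, and $b_n(\G)=0$, then $\hat\a_n(\G)=\hat\a_n(\La)$.
\itm{iii} If both groups have rapid decay, and $p$ is regular, then $\hat\a_p(\G)=\hat\a_p(\La)$.
\itm{iv} If $p$ is regular, then $\a_p(\G)>0$ if and only if $\a_p(\La)>0$.
\end{Thm}
\begin{proof}
The hypotheses are symmetric in $\G$ and $\La$, so one inequality suffices. We may assume that the numbers in question are not $\infty^+$. The short complexes used below are quasi-isometric by Lemma \ref{l:qi}.

$(i)$ By Kesten's criterion, $\partial_1$ has closed range. Apply Theorem \ref{t:compare}$(ii)$ to $\cc_1(\G)$ and $\cc_1(\La)$.

$(ii)$ Apply Theorem \ref{t:compare}$(i)$ to $\cc_n(\G)^*$ and $\cc_n(\La)^*$, using the adjoint of (\ref{e:split}).

$(iii)$, $(iv)$ Apply Theorem \ref{t:compare}$(iii)$, $(iv)$ to the short complexes associated with $p$.
\end{proof}

\begin{Thm}\label{t:main}
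Let $\G$ be a hyperbolic group, and let $p$ be a regular degree for $\G$. Then $\a_p(\G)\in[0,2]\cup\{\infty^+\}$, and
$$
\a_p(\La)=\a_p(\G)
$$
for every finitely generated group $\La$ quasi-isometric to $\G$.
\end{Thm}
\begin{proof}
The group $\La$ is hyperbolic, and $p$ is regular for it. By Corollary \ref{c:dichotomy}, both numbers belong to $[0,2]\cup\{\infty^+\}$. If one of them is $\infty^+$, so is the other. Otherwise they coincide with $\hat\a_p(\G)$ and $\hat\a_p(\La)$, which are equal by Theorem \ref{t:general}$(iii)$.
\end{proof}

\begin{Cor}\label{c:all}
Let $\G$ be hyperbolic. Suppose there is $m$ such that $\D_k$ is injective for $|k-m|=1$ and invertible for $|k-m|\geq2$. Then $\a_p(\La)=\a_p(\G)$ for all $p\geq1$ and all $\La$ quasi-isometric to $\G$. The hypothesis holds for a non-elementary hyperbolic group $\G$ in each of the following cases:
\itm{i} $\cdim_\bq\G\leq3$ and $b_1=b_3=0$; for instance, $\G$ is an extension of a finitely generated free group by $\mathbb Z$;
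\itm{ii} $\cdim_\bq\G\leq2$ and $b_2=0$; for instance, $\G$ is a one-relator group;
\itm{iii} $\G$ is the fundamental group of a closed aspherical $4$-manifold, and $b_1=0$.
\end{Cor}
\begin{proof}
If $p\notin\{m,m+1\}$, then $\partial_p$ occurs in an invertible Laplacian, so $\a_p=\infty^+$ for both groups. It follows that the degree $m$, if positive, satisfies condition $(a)$ of Definition \ref{d:regular}, and that $m+1$ satisfies condition $(b)$. Theorem \ref{t:main} applies to both.

Since $\G$ is non-amenable, $\D_0$ is invertible. In $(i)$ take $m=2$. In $(ii)$ take $m=1$. In $(iii)$ take $m=2$ and use Poincar\'e duality. The L$^2$-Betti numbers of the examples are computed in \cite[Theorem 1.39]{Lueck} and in \cite{DL}.
\end{proof}

In degrees which are not regular our method no longer gives the exact value, but it can still give positivity.

\begin{Thm}\label{t:positive}
Let $\G$ have rapid decay and finite rational cohomological dimension, and suppose that $b_k(\G)=0$ for all $k$ except possibly one. If $\a_p(\G)>0$ for all $p$, then $\a_p(\La)>0$ for all $p$ and all $\La$ quasi-isometric to $\G$.
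\end{Thm}
\begin{proof}
Let $b_k=0$ for $k\neq m$. There is nothing to prove in the degrees where $\a_p(\G)=\infty^+$.

For $p\leq m$ we argue by increasing induction, starting from $\a_0(\La)=\infty^+$. If $\a_{p-1}(\La)>0$, then Theorem \ref{t:compare}$(v)$, applied to $\cc_{p-1}(\G)$ and $\cc_{p-1}(\La)$, gives $\a_p(\La)>0$.

For $p>m$ we argue by decreasing induction. It can be started because $\a_p(\G)=\infty^+$, and hence $\a_p(\La)=\infty^+$, for all large $p$. If $\a_{p+1}(\La)>0$, apply Theorem \ref{t:compare}$(v)$ to $\cc_p(\G)^*$ and $\cc_p(\La)^*$.
\end{proof}

\begin{rem}
$(i)$ According to the recent preprint \cite{OpenAI}, which our proofs do not use, every closed aspherical $4$-manifold has $b_1=0$. That condition can then be dropped from Corollary \ref{c:all}$(iii)$, which thus covers all closed negatively curved $4$-manifolds.

$(ii)$ For a closed manifold of dimension $2m+1$ with sufficiently pinched negative curvature, $\D_k$ is invertible when $k\neq m,m+1$ \cite{DX}. So Corollary \ref{c:all} applies whenever $b_m=0$.

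$(iii)$ Formula (\ref{e:Phi}) gives $\hat\a_2$ a geometric meaning. In the setting of Theorem \ref{t:general}$(i)$, $P\d_i$ is an edge of the Cayley graph, closed up by the electrical current between its endpoints. The number $\hat\a_2$ measures how well this cycle can be filled by a $2$-chain of prescribed norm.
\end{rem}

We conclude by showing that the invariant of Theorem \ref{t:main} takes infinitely many values.

Let $A$ be an infinite torsion-free hyperbolic group with property (T), such as a torsion-free cocompact lattice in $Sp(2,1)$. By \cite[Theorem C]{Kapovich}, it contains a malnormal quasiconvex free subgroup of rank two, and hence one of any finite rank. Given $d\geq1$, let $t_0,\dots,t_d$ be a basis of such a subgroup. Define
$$
\G_d:=\big\langle A,\ x_1,\dots,x_d\ \big|\ x_it_ix_i^{-1}=x_{i-1},\ 1\leq i\leq d\big\rangle,\qquad x_0:=t_0 .
$$

\begin{Prop}\label{p:examples}
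The group $\G_d$ is hyperbolic, $b_1(\G_d)=0$, and
$$
\a_2(\G_d)=\frac2{d+1}.
$$
In particular, the groups $\G_d$ are pairwise not quasi-isometric.
\end{Prop}
\begin{proof}
In the free group $F$ on $x_0,\dots,x_d$, the elements $x_0$ and $x_i^{-1}x_{i-1}x_i$, $1\leq i\leq d$, freely generate a subgroup, because their Stallings graph is folded. So $\G_d$ is the amalgam of $A$ and $F$ over a subgroup which is quasiconvex in both and malnormal in $A$. It is hyperbolic by the combination theorem \cite{BF,KM}, and it contains $A$ and $F$.

The Laplacian $\D_1$ of $A$ is invertible. Otherwise an ultrapower of the regular representation would have a non-zero harmonic $1$-cocycle, contrary to property (T).

Use a finite presentation of $\G_d$ extending one of $A$. Split the $\ell^2$-cochains into those on cells of $A$ and those on the new cells, so that $C^k=C^k_A\oplus C^k_x$ for $k=1,2$. The coboundary operators have the form
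$$
d_0u=(d_0^Au,\ d_0^xu),\qquad d_1(\xi,\zeta)=(d_1^A\xi,\ B\xi+J\zeta).
$$
The operator $d_0^A$ is bounded below, its range is $\ker d_1^A$, and $d_1^A$ has closed range. Therefore $C^1$ is the topological direct sum of $\im d_0$, $(\ker d_1^A)^\perp$ and $C^1_x$. The operator $d_1$ vanishes on the first summand. On the other two, up to an automorphism of $C^2$, it is the direct sum of $J$ and an operator which is bounded below. Hence $\a_2(\G_d)=\a(J)$, and $b_1(\G_d)=0$ if $J$ is injective.

By Fox calculus, $J$ is bidiagonal, with diagonal entries $1-x_0,\dots,1-x_{d-1}$ and subdiagonal entries $-1$. Elementary operations reduce it to the direct sum of an identity matrix and
$$
w:=(1-x_0)(1-x_1)\cdots(1-x_{d-1}).
$$
Each factor is injective, and so is $w$.

The $x_i$ are free Haar unitaries. So the law of $w^*w$ is the $d$-th free multiplicative convolution power of the law $\nu$ of $|1-x_0|^2$. For a law $\mu$ on $(0,\infty)$, put $\psi_\mu(z):=\int zt(1-zt)^{-1}d\mu(t)$ for $z<0$. The $S$-transform $\frac{1+y}{y}\psi_\mu^{-1}(y)$, defined for $-1<y<0$, is multiplicative under this convolution \cite{BV}. We have $\psi_\nu(z)=(1-4z)^{-1/2}-1$, so the $S$-transform of $\nu$ is $\frac{2+y}{4(1+y)}$.

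Let $\Phi(\l)$ be the integral in (\ref{e:Phi}) for $a=w$. It equals $1+\psi_\mu(-\l^{-2})$, where $\mu$ is the law of $w^*w$. Hence
$$
\frac1{\l^2}=\frac{(1-\Phi)(1+\Phi)^d}{4^d\,\Phi^{d+1}} .
$$
Thus $\Phi(\l)$ is comparable to $\l^{2/(d+1)}$ as $\l\to0$, and Lemma \ref{l:order} gives $\a(w)=2/(d+1)$. The degree $2$ is regular for $\G_d$, so the last assertion follows from Theorem \ref{t:main}.
\end{proof}

\end{document}
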